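\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Az}{\mathbb A}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\K}{\textup{K}}
\newcommand{\KK}{\textup{KK}}
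\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\acts}{\curvearrowright}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[Recovering a number field from a single prime]{Recovering a number field from crossed product C*-algebras at a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fA_K$ be the crossed product for the action of the multiplicative group of a number field $K$ on its finite adeles. We prove that if $\p$ is a prime of degree one, then the abstract group $\K_1(C_0(K_\p^*)\rtimes K^*)$ determines $K$. Consequently, $K$ is determined by the Morita equivalence class of any nonzero ideal of $\fA_K$, and by the $\KK$-class of $\fA_K$ over the power set of primes, with no order structure. This solves a problem of Bruce and Takeishi. We also classify the primitive quotients of the algebras $\fA_K$ up to Morita equivalence. All but finitely many infinite-dimensional primitive quotients of $\fA_K$ determine $K$, and exceptions do occur.
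\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Since the work of Bost and Connes \cite{BC}, many C*-algebras have been attached to number fields, and for each construction one can ask how much of the field survives. Takeishi \cite{Tak} recovered the Dedekind zeta function from the Bost--Connes C*-algebra. Kubota and Takeishi \cite{KT} then recovered the underlying dynamical system, and hence the field by results of Cornelissen, de Smit, Li, Marcolli, and Smit (see \cite{CdSLMS}). Their invariant consists of the ordered $\K$-groups of infinitely many subquotients and the boundary maps between them.

Bruce and Takeishi \cite{BT} studied the crossed product $\fA_K:=C_0(\Az_{K,f})\rtimes K^*$, where $\Az_{K,f}$ is the ring of finite adeles of $K$. Extending work of Laca and Raeburn \cite{LR}, they showed that $\fA_K$ is a C*-algebra over the power set of the set $\cP_K$ of finite primes. Their main theorem \cite[Theorem~1.1]{BT} says that $K\cong L$ if $\fA_K$ and $\fA_L$ have isomorphic full corners. In \cite{BT2} they deduced that $C_0(\Az_K)\rtimes K^*$, built from the full adele ring, also determines $K$ when it is known up to *-isomorphism. They asked whether a Morita equivalence between $\fA_K$ and $\fA_L$, or an ordered $\KK$-equivalence over the power set of primes, forces $K\cong L$ \cite[\S~1.2]{BT}. They also left open the case in which $K^*$ is replaced by the group of totally positive elements \cite[\S~9.5]{BT}. We know of no subsequent progress on these questions.

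\subsection{Main results}
For a nonempty finite set $F\subseteq\cP_K$, the C*-algebra
\[
\fA_K^F:=C_0\bigl(\textstyle\prod_{\p\in F}K_\p^*\bigr)\rtimes K^*
\]
is a simple subquotient of $\fA_K$, called a composition factor. Our first theorem answers the question in \cite[\S~1.2]{BT}. It also shows that neither fullness nor the order structure is needed.

\begin{theorem}\label{thm:A}
For number fields $K$ and $L$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $K\cong L$.
\item $\fA_K$ and $\fA_L$ are Morita equivalent.
\item Some nonzero hereditary C*-subalgebras of $\fA_K$ and $\fA_L$ are Morita equivalent.
\item $\fA_K$ and $\fA_L$ are $\KK$-equivalent over $2^{\cP_K}$, where $2^{\cP_K}$ is identified with $2^{\cP_L}$ through some bijection $\theta\colon\cP_K\to\cP_L$.
\item There is a bijection $\theta\colon\cP_K\to\cP_L$ such that $\K_1(\fA_K^F)\cong\K_1(\fA_L^{\theta(F)})$ whenever $1\leq|F|\leq2$.
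\end{enumerate}
Moreover, every bijection $\theta$ as in \textup{(iv)} or \textup{(v)} is induced by a unique field isomorphism $K\to L$.
\end{theorem}

Theorem~\ref{thm:A} follows from a much stronger statement: one $\K$-group of one composition factor is enough. For a rational prime $p$, put
\[
d_p(F):=\sum_{\p\in F,\ \p\mid p}[K_\p:\Qz_p].
\]
We say that $\p$ has degree one if $K_\p=\Qz_p$. Such primes have density one in $\cP_K$.

\begin{theorem}\label{thm:B}
Let $F\subseteq\cP_K$ and $E\subseteq\cP_L$ be nonempty finite sets, and assume that $d_p(F)=1$ for some $p$. Then, $\K_1(\fA_K^F)$ and $\K_1(\fA_L^E)$ are isomorphic as abstract groups if and only if there is a field isomorphism $\sigma\colon K\to L$ with $\sigma(F)=E$. Such a $\sigma$ is unique.

In particular, if $\p$ has degree one, then $\K_1(C_0(K_\p^*)\rtimes K^*)$ is a complete invariant of $(K,\p)$.
\end{theorem}

The isomorphism $\sigma$ is explicit. We show that $d_p(E)=1$, so that $F$ and $E$ single out embeddings of $K$ and $L$ into $\Qz_p$, and that these two embeddings have the same image.

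Our third theorem allows primes of any degree. For a nonempty, possibly infinite, set $S\subseteq\cP_K$, let
\[
\Az_{K,S}:=\textstyle\prod'_{\p\in S}K_\p\qquad\text{and}\qquad\fA_{K,S}:=C_0(\Az_{K,S})\rtimes K^*.
\]
The algebras $\fA_{K,S}$ are exactly the infinite-dimensional primitive quotients of $\fA_K$. Two finite extensions $K$ and $L$ of a number field $k$ are \emph{integrally equivalent over $k$} if the $\Gal(\ol k/k)$-modules $\Zz[\Hom_k(K,\ol k)]$ and $\Zz[\Hom_k(L,\ol k)]$ are isomorphic, see \cite{Pra,Sut}.

\begin{theorem}\label{thm:C}
For nonempty sets $S\subseteq\cP_K$ and $T\subseteq\cP_L$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item The actions $K^*\acts\Az_{K,S}$ and $L^*\acts\Az_{L,T}$ are conjugate.
\item $\fA_{K,S}$ and $\fA_{L,T}$ are *-isomorphic.
\item $\fA_{K,S}$ and $\fA_{L,T}$ are Morita equivalent.
\item There are a number field $k$, embedded in both $K$ and $L$, and a set $R\subseteq\cP_k$ with the following properties: $K$ and $L$ are integrally equivalent over $k$; each prime in $R$ has exactly one prime above it in $K$ and exactly one in $L$; and $S$ and $T$ are the sets of primes above $R$.
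\end{enumerate}
If $S$ contains a prime that is unramified over $\Qz$, or if $K/\Qz$ is Galois, then these conditions hold if and only if some field isomorphism $K\to L$ carries $S$ onto $T$.
\end{theorem}

Thus, all but finitely many of the quotients $\fA_{K,S}$ determine $K$ through their Morita equivalence class. The exception cannot be removed: there are non-isomorphic fields $K$ and $L$ with ramified primes $\p$ and $\q$ such that $C_0(K_\p)\rtimes K^*\cong C_0(L_\q)\rtimes L^*$ (Proposition~\ref{prop:example}).

As applications of Theorem~\ref{thm:B}, we settle the totally positive case (Corollary~\ref{cor:pos}), and we extend the rigidity theorem of \cite{BT2} from *-isomorphism to Morita equivalence (Corollary~\ref{cor:full}).

\subsection{Outline of the proof}
The proof in \cite{BT} assembles information from almost all primes and then applies a theorem of Hoshi \cite{Hos}. We work at one prime and use transcendence theory instead.

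We first realise $\K_*(\fA_K^F)$ as a graded subgroup of the exterior algebra of $K^*\otimes\Qz$. If $d_p(F)=1$, then the only bounded homomorphisms from its degree one part to $\Qz_p$ are the multiples of the $p$-adic logarithm. An isomorphism of $\K_1$-groups need not respect the grading, but composing it with a contraction gives a nonzero map between the degree one parts. This produces $c\in\Qz_p^*$ such that $c\log x$ is the logarithm of an algebraic number for every $x\in K^*$ that is a unit at $F$. By the $p$-adic six exponentials theorem, $c$ is rational, and Theorem~\ref{thm:B} follows.

For Theorem~\ref{thm:C}, a Morita equivalence gives an isomorphism $\gamma$ between the multiplicative groups modulo torsion, as in \cite{BT}, together with a line bundle. We remove the line bundle by passing to terms of lowest degree. The Waldschmidt--Masser theorem then shows that, on local units, $\gamma$ comes from an isomorphism of algebraic tori. This use of transcendence is modelled on the proofs by Serre \cite[Chapter~III]{Ser} and Henniart \cite{Hen} that rational abelian $\ell$-adic representations are locally algebraic. For an unramified prime, we finish with a result on finite groups: two permutation representations with a common transitive cyclic subgroup are isomorphic if their integral permutation modules are (Corollary~\ref{cor:perm}).

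\subsection{Structure of the paper}
We recall the ideal structure of $\fA_K$ and the transcendence input in \S~\ref{sec:prelim}, and compute $\K$-groups in \S~\ref{sec:K}. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in \S~\ref{sec:single}. The result on finite groups is in \S~\ref{sec:schur}, and Theorem~\ref{thm:C} is proved in \S~\ref{sec:quot}. The applications are in \S~\ref{sec:app}, and \S~\ref{sec:remarks} discusses the limits of these results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Let $K$ be a number field with group of roots of unity $\mu_K$. For $\p\in\cP_K$, we write $v_\p\colon K_\p^*\to\Zz$ for the normalised valuation and $\cO_\p$ for the valuation ring of $K_\p$. The group $\Gamma_K:=K^*/\mu_K$ is free abelian of infinite rank. We write it additively and regard it as a subgroup of $V_K:=\Gamma_K\otimes\Qz$. For finite $F\subseteq\cP_K$, let $\Gamma_K^F\subseteq\Gamma_K$ and $V_K^F\subseteq V_K$ be the common kernels of the $v_\p$ with $\p\in F$. In sub- and superscripts we abbreviate $\{\p\}$ to $\p$. We use freely that $K^*$ is dense in $\Az_{K,f}$, and hence in $\prod_{\p\in F}K_\p^*$.

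For a countable free abelian group $\Delta$, the K\"unneth formula gives a natural ring isomorphism $\K_*(C^*(\Delta))\cong\lw\Delta$, under which $[u_x]_1$ corresponds to $x\in\Delta$. Contraction with a linear form $v$ is denoted by $\iota_v$. For Morita equivalence and the Rieffel correspondence, see \cite{RW}.

\subsection{Subquotients and primitive ideals}\label{sec:prim}
We recall the following from \cite[\S\S~4.3--4.5]{BT}. The primitive ideals of $\fA_K$ are the kernels of the characters of the quotient $C^*(K^*)$, which are the maximal ones, and the kernels $I_S$ of the maps $\fA_K\to\fA_{K,S}$ for $\emptyset\neq S\subseteq\cP_K$. We have $I_S\subseteq I_{S'}$ if and only if $S'\subseteq S$. Give $2^{\cP_K}$ the topology with basic open sets $U_F=\{Z:Z\cap F=\emptyset\}$, for $F$ finite. Then, the map $\psi_K\colon\Prim(\fA_K)\to2^{\cP_K}$ sending $I_S$ to $\cP_K\setminus S$ and the maximal primitive ideals to $\cP_K$ is continuous and open. For finite $F\neq\emptyset$, the point $\cP_K\setminus F$ is locally closed, and the corresponding subquotient is $\fA_K^F$.

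\begin{lemma}\label{lem:subq}
Every simple subquotient of $\fA_K$ is isomorphic to $\Cz$ or to some $\fA_K^F$. For each nonzero ideal $I$ of $\fA_K$, there is a nonempty finite set $F_0$ such that $\fA_K^F$ is a subquotient of $I$ for all finite $F\supseteq F_0$.
\end{lemma}
\begin{proof}
Simple subquotients correspond to locally closed points of $\Prim(\fA_K)$. Let $S$ be infinite, and let $O$ be an open neighbourhood of $I_S$. Then, $\psi_K(O)\supseteq U_F$ for some nonempty finite $F\subseteq S$. Hence, $O$ contains the point $I_F\neq I_S$ of the closure of $\{I_S\}$, so $I_S$ is not locally closed. This proves the first claim. If $O$ is the open set corresponding to $I$, then $\psi_K(O)$ contains some $U_{F_0}$ with $F_0\neq\emptyset$, so $I_F\in O$ for all $F\supseteq F_0$.
\end{proof}

\subsection{Number-theoretic background}
We need elements whose conjugates are independent.

\begin{lemma}\label{lem:generic}
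Let $N/\Qz$ be a finite Galois extension into which $K$ embeds, let $F\subseteq\cP_K$ be finite, and let $n\geq1$. There are $x_1,\dots,x_n\in\Gamma_K^F$ and homomorphisms $w_{\sigma,j}\colon\Gamma_N\to\Zz$, for $\sigma\in\Hom(K,N)$ and $1\leq j\leq n$, such that $w_{\sigma,j}(\sigma'(x_{j'}))=\delta_{\sigma,\sigma'}\delta_{j,j'}$. In particular, the elements $\sigma(x_j)\in V_N$ are linearly independent.
\end{lemma}
\begin{proof}
Fix $\sigma_0\colon K\to N$. Choose primes $\fP_1,\dots,\fP_n$ of $N$ above distinct rational primes $r_1,\dots,r_n$ that split completely in $N$ and lie under no prime in $F$. Choose $x_j$ with valuation $1$ at $\sigma_0^{-1}(\fP_j)$, and valuation $0$ on $F$ and at all other primes dividing $r_1\cdots r_n$. By complete splitting, the primes $\sigma^{-1}(\fP_j)$ are distinct for distinct $\sigma$. So for $\sigma=g\sigma_0$ with $g\in\Gal(N/\Qz)$, we can take $w_{\sigma,j}=v_{g\fP_j}$.
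\end{proof}

The $p$-adic logarithm $\log$ is a homomorphism on $\{x\in\ol{\Qz}_p:|x|=1\}$, and its kernel is the group of roots of unity. Let $\cL_p$ be the $\Qz$-vector space of its values at algebraic numbers. We use the $p$-adic Waldschmidt--Masser theorem \cite{Wal}; see \cite{Das} for an exposition of the $p$-adic case. For $2\times3$ matrices it is the six exponentials theorem.

\begin{theorem}[Waldschmidt--Masser]\label{thm:WM}
Let $B$ be an $m\times n$ matrix with entries in $\cL_p$ and rank less than $mn/(m+n)$. Then, there are subspaces $P\subseteq\Qz^m$ and $Q\subseteq\Qz^n$ with $\frac{\dim P}{m}+\frac{\dim Q}{n}>1$ such that $u^tBw=0$ for all $u\in P$ and $w\in Q$.
\end{theorem}

\begin{proposition}\label{prop:rational}
Let $F\subseteq\cP_K$ be finite, and let $\sigma_1,\dots,\sigma_d\colon K\to\ol\Qz_p$ be distinct embeddings, each inducing a prime in $F$. If $a_1,\dots,a_d\in\ol\Qz_p$ satisfy $\sum_ia_i\log\sigma_i(x)\in\cL_p$ for all $x\in\Gamma_K^F$, then every $a_i$ is rational.
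\end{proposition}
\begin{proof}
Take $n>d(d+1)$ and $x_1,\dots,x_n$ as in Lemma~\ref{lem:generic}. The entries of the $d\times n$ matrix $B_0=(\log\sigma_i(x_j))$ are linearly independent over $\Qz$, so
\begin{equation}\label{eqn:nozero}
u^tB_0w\neq0\quad\text{for all nonzero }u\in\Qz^d\text{ and }w\in\Qz^n.
\end{equation}
Append the row $a^tB_0$ to $B_0$. The resulting matrix has entries in $\cL_p$ and rank at most $d<(d+1)n/(d+1+n)$. Let $P$ and $Q$ be given by Theorem~\ref{thm:WM}; both are nonzero. By \eqref{eqn:nozero}, no nonzero vector in $P$ has last coordinate $0$. Hence, $P$ is spanned by one vector $(r,-1)$ with $r\in\Qz^d$, and $n':=\dim Q>nd/(d+1)>d^2$.

Let $B_1$ be the $d\times n'$ matrix whose columns are the images under $B_0$ of a basis of $Q$. Then, $(r-a)^tB_1=0$. By \eqref{eqn:nozero} and Theorem~\ref{thm:WM}, the rank of $B_1$ is at least $dn'/(d+n')>d-1$. Its rows are therefore independent, and $a=r$.
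\end{proof}

\section{K-theory of the composition factors}\label{sec:K}

Throughout this section, $F\subseteq\cP_K$ is nonempty and finite. The $\K$-theory of profinite actions of free abelian groups, and its use in recovering the profinite completion, go back to \cite[\S~3]{KT}. We need a concrete form of this computation, and we prove it directly.

\subsection{A graded subgroup of the exterior algebra}
Write $p_\p$ for the rational prime under $\p$. For $n\geq2$, let $\cO_F^{(n)}:=\prod_{\p\in F}(1+p_\p^n\cO_\p)$. The logarithm maps this group isomorphically onto $\prod_{\p\in F}p_\p^n\cO_\p$. In particular, $\Delta_n:=K^*\cap\cO_F^{(n)}$ is torsion-free, and we identify it with its image in $\Gamma_K^F$. Put $c_n:=[\Gamma_K^F:\Delta_n]$. By density of $K^*$,
\begin{equation}\label{eqn:index}
c_{n+1}/c_n=\textstyle\prod_pp^{d_p(F)}.
\end{equation}

\begin{definition}
We let $M_K^F:=\sum_{n\geq2}c_n^{-1}\lw\Delta_n$, a graded subgroup of $\lw V_K^F$. Its part of degree $j$ is denoted by $M_K^{F,j}$.
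\end{definition}

Let $\Delta\subseteq K^*$ be a subgroup with image $\ol\Delta$ in $\Gamma_K$. The dual group $\widehat\Delta$ has $|\Delta\cap\mu_K|$ components, each a translate of the path-connected group dual to $\ol\Delta$. Thus, $\K_*(C^*(\Delta))$ is a direct sum of copies of $\lw\ol\Delta$, and this identification does not depend on the translations used. Let $\rho_\Delta\colon\K_*(C^*(\Delta))\to\lw\ol\Delta$ be the sum of the coordinates. It is invariant under the dual action of $\widehat\Delta$.

\begin{proposition}\label{prop:K}
There is an isomorphism $\K_*(\fA_K^F)\cong M_K^F$ taking $\K_0$ to the even part and $\K_1$ to the odd part. For $F=\{\p\}$, it can be chosen so that the boundary map of
\begin{equation}\label{eqn:ext}
0\to\fA_K^\p\to\fA_{K,\p}\to C^*(K^*)\to0
\end{equation}
is $\iota_{v_\p}\circ\rho_{K^*}$. In addition, for all $F$ and $n\geq2$,
\begin{equation}\label{eqn:transfer}
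c_n\lw\Gamma_K^F\subseteq\lw\Delta_n.
\end{equation}
\end{proposition}
\begin{proof}
For a subgroup $\Delta\subseteq K^*$, the algebra $A_\Delta:=C_0(K^*/\Delta)\rtimes K^*$ contains $C^*(\Delta)$ as a full corner, and we identify their $\K$-groups. Let $\Delta'\subseteq\Delta$ be torsion-free of finite index. Let $t$ and $i$ be the maps on $\K$-theory induced by $A_\Delta\subseteq A_{\Delta'}$ and $C^*(\Delta')\subseteq C^*(\Delta)$, respectively. On corners, $t$ is induced by $C^*(\Delta)\subseteq C(\Delta/\Delta')\rtimes\Delta$. Consider the *-homomorphism
\[
C(\Delta/\Delta')\rtimes\Delta\to\mathbb B(\ell^2(\Delta/\Delta'))\otimes C^*(\Delta),\qquad fu_g\mapsto f\lambda_g\otimes u_g,
\]
where $\lambda$ is the translation representation. On the full corner $C^*(\Delta')$, it induces $i$. On $C^*(\Delta)$, it is unitarily equivalent to the direct sum of the dual automorphisms $u_g\mapsto\chi(g)u_g$, where $\chi$ runs over the characters of $\Delta/\Delta'$. Hence, $\rho_\Delta\circ i\circ t=[\Delta:\Delta']\rho_\Delta$. The map $\rho_\Delta\circ i$ is $|\Delta\cap\mu_K|$ times the inclusion $\lw\Delta'\subseteq\lw\ol\Delta$. Therefore,
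\begin{equation}\label{eqn:t}
t=[\ol\Delta:\Delta']\,\rho_\Delta.
\end{equation}

We have $K^*/\Delta_n=(\prod_{\p\in F}K_\p^*)/\cO_F^{(n)}$, so $\fA_K^F$ is the inductive limit of the $A_{\Delta_n}$. By \eqref{eqn:t}, the injections $\K_*(A_{\Delta_n})=\lw\Delta_n\to\lw V_K^F$, $x\mapsto c_n^{-1}x$, are compatible. They give the desired isomorphism. Let $\Delta_0\subseteq K^*$ be the preimage of $\Gamma_K^F$. Applying \eqref{eqn:t} to $\Delta_n\subseteq\Delta_0$ gives \eqref{eqn:transfer}, and shows that $A_{\Delta_0}\subseteq\fA_K^F$ induces $\rho_{\Delta_0}$.

Now let $F=\{\p\}$, and write $K^*=\Delta_0\times\pi^\Zz$ with $v_\p(\pi)=1$. The proper equivariant map $v_\p\colon K_\p\to\Zz\cup\{+\infty\}$ induces a morphism to \eqref{eqn:ext} from the extension
\[
0\to A_{\Delta_0}\to C_0(\Zz\cup\{+\infty\})\rtimes K^*\to C^*(K^*)\to0,
\]
and this morphism is the identity on the quotients. The last extension is the tensor product of $C^*(\Delta_0)$ with the dilated Toeplitz extension. By \cite[Lemma~2.2]{BT}, its boundary map sends $y\otimes[1]_0$ to $0$ and $y\otimes[u_\pi]_1$ to $\pm y$, where the sign depends only on the parity of $y\in\K_*(C^*(\Delta_0))$. So the boundary map of \eqref{eqn:ext} is $\iota_{v_\p}\circ\rho_{K^*}$ up to a sign in each parity. We absorb these signs into the isomorphism.
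\end{proof}

\subsection{Bounded forms}
Fix a rational prime $p$, and let $d=d_p(F)$. Choose a $\Zz_p$-basis of $\prod_{\p\in F,\,\p\mid p}\cO_\p$, taking the basis $\{1\}$ if $d=1$. Let $\ell_1,\dots,\ell_d\colon V_K^F\to\Qz_p$ be the coordinates of the logarithm in this basis. The map $(\ell_1,\dots,\ell_d)$ sends $\Delta_n$ onto a dense subgroup of $p^n\Zz_p^d$, so the $\ell_i$ are linearly independent over $\Qz_p$. Homomorphisms $M_K^{F,j}\to\Qz_p$ are the same as $\Qz_p$-valued alternating $j$-forms on $V_K^F$. We call such a form \emph{bounded} if its set of values on $M_K^{F,j}$ is bounded.

\begin{lemma}\label{lem:forms}
\begin{enumerate}[\upshape(1)]
\item If $d\geq1$, then $\ell_1\wedge\dots\wedge\ell_d$ is bounded.
\item If $\eta$ is a bounded form, then $\ell_i\wedge\eta=0$ for all $i$.
\item If $d=0$, then the coordinate functions of any basis of $\Gamma_K^F$ are bounded $1$-forms. If $d=1$, then the bounded $1$-forms are the multiples of $\ell_1$. If $d\geq2$, then every bounded $1$-form is zero.
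\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqn:index}, $v_p(c_n)-nd$ is independent of $n$. Since $\ell_1\wedge\dots\wedge\ell_d$ maps $\lw^d\Delta_n$ into $p^{nd}\Zz_p$, we get (1). The case $d=0$ of (3) follows in the same way.

For (2), we may assume $\eta(M_K^{F,j})\subseteq\Zz_p$. Then, $\eta$ maps $\lw^j\Delta_n$ into $c_n\Zz_p$, so $\ell_i\wedge\eta$ maps $\lw^{j+1}\Delta_n$ into $p^nc_n\Zz_p$. By \eqref{eqn:transfer}, it maps $\lw^{j+1}\Gamma_K^F$ into $p^n\Zz_p$. This holds for all $n$, so $\ell_i\wedge\eta=0$. The rest of (3) follows from (1), (2), and the independence of the $\ell_i$.
\end{proof}

\begin{lemma}\label{lem:separate}
The homomorphisms $\K_1(\fA_K^F)\to M_K^{F,1}$ separate points.
\end{lemma}
\begin{proof}
A nonzero element of $\K_1(\fA_K^F)$ has a nonzero component $y\in M_K^{F,j}$ with $j\geq1$. Expand $y$ in a basis of $\Gamma_K^F$. Contracting with $j-1$ suitable coordinate functions $\Gamma_K^F\to\Zz$ sends $y$ to a nonzero element of degree one. These contractions preserve each $\lw\Delta_n$, and hence preserve $M_K^F$.
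\end{proof}

\section{Reconstruction of a number field from a single K-group}\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose $\K_1(\fA_K^F)\cong\K_1(\fA_L^E)$. Use the unique prime in $F$ above $p$ to regard $K$ as a subfield of $\Qz_p$. The form $\log\colon V_K^F\to\Qz_p$ is injective and bounded.

We first show that $d_p(E)=1$. By Lemma~\ref{lem:separate}, the homomorphisms to $\Qz_p$ with bounded image separate the points of $\K_1(\fA_K^F)$. The same then holds for $\K_1(\fA_L^E)$ and for its nonzero subgroup $M_L^{E,1}$. Hence, $d_p(E)\leq1$ by Lemma~\ref{lem:forms}(3). Next, $M_K^{F,1}$ embeds in $\K_1(\fA_L^E)$, so Lemma~\ref{lem:separate} for $L$ provides a nonzero homomorphism
\[
\varphi\colon M_K^{F,1}\to M_L^{E,1}.
\]
If $d_p(E)=0$, then composing $\varphi$ with a suitable coordinate function gives a nonzero bounded $1$-form on $V_K^F$ with values in $\Qz$. By Lemma~\ref{lem:forms}(3), this form is a multiple of $\log$, so it is injective. This is impossible, because $V_K^F$ has infinite dimension. Thus, $d_p(E)=1$, and we regard $L$ too as a subfield of $\Qz_p$.

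The form $\log\circ\,\varphi$ is nonzero and bounded, so there is $c\in\Qz_p^*$ with
\[
\log\varphi(x)=c\log x\quad\text{for all }x\in M_K^{F,1}.
\]
By Proposition~\ref{prop:rational} with $d=1$, the number $c$ is rational. Hence, $\log V_K^F\subseteq\log V_L^E$. The hypotheses are now symmetric in $K$ and $L$, so $\log V_K^F=\log V_L^E$.

By Lemma~\ref{lem:generic}, there is $x\in K^*$ that is a unit at $F$ and whose images under the $[K:\Qz]$ embeddings of $K$ are multiplicatively independent. Since $\log x\in\log V_L^E$, we have $x^m\in L$ for some $m\geq1$. The images of $x^m$ under these embeddings are distinct, so $K=\Qz(x^m)\subseteq L$. By symmetry, $K=L$. Injectivity of $\log$ now gives $V_K^F=V_K^E$, and so $F=E$ by approximation.

Any isomorphism $\sigma$ with $\sigma(F)=E$ matches the unique primes of $F$ and $E$ above $p$. It is therefore compatible with the two embeddings into $\Qz_p$, which proves uniqueness. The converse implication is clear.
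\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are clear. A $\KK$-equivalence over a space induces isomorphisms on the $\K$-groups of the subquotients attached to locally closed sets (see \cite{MN} and \cite[\S~2.3]{KT}), so (iv) implies (v).

Assume (iii). A hereditary subalgebra is Morita equivalent to the ideal that it generates, so there are Morita equivalent nonzero ideals $I\subseteq\fA_K$ and $J\subseteq\fA_L$. Take $F_0$ for $I$ as in Lemma~\ref{lem:subq}. Let $F=F_0\cup\{\p\}$, where $\p$ has degree one and lies over a prime $p$ with $d_p(F_0)=0$. By the Rieffel correspondence, $\fA_K^F$ is Morita equivalent to a simple subquotient of $J$. This subquotient has nonzero $\K_1$-group, so it is some $\fA_L^E$. Theorem~\ref{thm:B} gives (i).

Assume (v). For each $\p$ of degree one, Theorem~\ref{thm:B} gives a unique isomorphism $\sigma_\p\colon K\to L$ with $\sigma_\p(\p)=\theta(\p)$. Let $\p'$ be any prime whose residue characteristic differs from that of $\p$. Theorem~\ref{thm:B} also gives $\sigma$ with $\sigma(\{\p,\p'\})=\{\theta(\p),\theta(\p')\}$. Comparing residue characteristics, we get $\sigma(\p)=\theta(\p)$. Thus, $\sigma=\sigma_\p$ and $\sigma_\p(\p')=\theta(\p')$. If $\p'$ also has degree one, it follows that $\sigma_\p=\sigma_{\p'}$. Fix such a pair. Every prime differs in residue characteristic from $\p$ or from $\p'$, so $\sigma_\p$ induces $\theta$. It is the only isomorphism that does so, by the uniqueness of $\sigma_\p$.
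\end{proof}

\section{Permutation modules with a transitive cyclic subgroup}\label{sec:schur}

This section is used only for the statement on unramified primes in Theorem~\ref{thm:C}.

\subsection{A theorem of Leung and Man}
Let $D$ be a finite cyclic group, written multiplicatively. Let $*$ be the involution of $\Zz D$ with $x^*=x^{-1}$ for $x\in D$. For $X\subseteq D$, put $\ul X:=\sum_{x\in X}x$. A \emph{Schur ring} over $D$ is a $*$-closed subring $\cA\subseteq\Zz D$, containing $1$, that is spanned by the elements $\ul X$ for $X$ in some partition of $D$. A subset or subgroup $X$ with $\ul X\in\cA$ is called an $\cA$-set or an $\cA$-subgroup.

The following facts are immediate from the definition. The support of an element of $\cA$, or of its reduction modulo a prime, is an $\cA$-set. Intersections and products of $\cA$-sets are $\cA$-sets. The restriction of an element of $\cA$ to an $\cA$-set lies in $\cA$. If $W$ is an $\cA$-subgroup, then
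\[
\cA_W:=\cA\cap\Zz W\qquad\text{and}\qquad\cA_{D/W}:=\{w\in\Zz[D/W]:\ul Ww\in\cA\}
\]
are Schur rings, and the second contains the image of $\cA$. Here, $\ul Ww\in\Zz D$ is computed using any lift of $w$.

\begin{theorem}[{Leung--Man \cite{LM1,LM2}; see also \cite{Mis}}]\label{thm:LM}
Every Schur ring $\cA$ over $D$ has one of the following forms:
\begin{enumerate}[\upshape(a)]
\item $\cA=\Zz+\Zz\ul D$.
\item $\cA=(\Zz D)^H$ for a subgroup $H\subseteq\Aut(D)$.
\item $D=D_1\times D_2$ and $\cA=\cA_{D_1}\otimes\cA_{D_2}$ for nontrivial $\cA$-subgroups $D_1$ and $D_2$.
\item $\cA\subseteq\Zz U+\ul W\Zz D$ for $\cA$-subgroups $W\subseteq U$ with $W\neq1$ and $U\neq D$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:coset}
Let $C$ be an $\cA$-subgroup and $x\in D$. Suppose that some $w\in\cA$ is supported on $xC$ and invertible in $\Qz D$. Then, some element of $xC$ belongs to $\cA$.
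\end{lemma}
\begin{proof}
The primary components of $xC\in D/C$ are powers of $xC$, and they support powers of $w$. So we may assume that the order of $x$ is a power of a prime $q$, and that $x\notin C$. Under these assumptions we prove that $x\in\cA$, by induction on $|D|$. The coset $xC$ is an $\cA$-set, since it is the product of $C$ and the support of $w$. The subgroups of the Sylow $q$-subgroup $D_q$ form a chain, so the $q$-component of each element of $xC$ generates $\langle x\rangle$. We go through the cases of Theorem~\ref{thm:LM}.

In case (a), $C=1$ and we are done. In case (c), the orders of $D_1$ and $D_2$ are coprime, so we may assume $x\in D_1$. We then apply the induction hypothesis to the image of $w$ in $\cA_{D_1}$, which is supported on $x(C\cap D_1)$.

In case (b), $H$ preserves $xC$, so it acts on $\langle x\rangle$ by exponents congruent to $1$ modulo $q$. Suppose that $H$ does not fix $x$. Let $q^j$ be the least divisor of the order of $x$ for which the image of $H$ in $(\Zz/q^j\Zz)^*$ is nontrivial. Then, $j\geq2$, and this image is $1+q^{j-1}\Zz/q^j\Zz$. Let $\chi$ be a character of $D_q$ whose restriction to $\langle x\rangle$ has order $q^j$. The sum of $\chi$ over the $H$-orbit of any generator of $\langle x\rangle$ is zero. The image of $w$ in $\Zz D_q$ is a combination of such orbit sums, so $\chi$ vanishes on it. This contradicts invertibility. Hence, $x\in(\Zz D)^H$.

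In case (d), we may shrink $W$ to a minimal nontrivial $\cA$-subgroup. If $x\in W$, then $W\cap C=1$, so $\{x\}=W\cap xC$ is an $\cA$-set. Otherwise, $x\notin CW$, and the induction hypothesis for $D/W$ gives $x\ul W\in\cA$. Let $w^0$ be the restriction of $w$ to $U$. Then, $\chi(w^0)=\chi(w)\neq0$ for every character $\chi$ of $D$ that is nontrivial on $W$. In particular, $xC$ meets $U$, so $x\in U$. For a large integer $t$, no character vanishes on $w^0+tx\ul W$. This element lies in $\cA_U$ and is supported on $x(CW\cap U)$. The induction hypothesis for $U$ gives $x\in\cA$.
\end{proof}

\subsection{Invertible modules}
Call two characters of $D$ \emph{adjacent} if the order of their ratio is a power of a prime $q$. Adjacent characters agree on $\Zz D$ modulo a prime ideal above $q$ in the ring of algebraic integers. If $W\neq1$ is a subgroup, then any two characters that are nontrivial on $W$ are joined by a chain of adjacent characters that are nontrivial on $W$. Indeed, one can replace the primary components of a character, one at a time, by those of a fixed faithful character.

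Below, the product of two additive subgroups of $\Zz D$ means the additive span of the products of their elements.

\begin{proposition}\label{prop:schur}
Let $\cA$ be a Schur ring over $D$, and let $\cB\subseteq\Zz D$ be an $\cA$-submodule with $\cB\cB^*=\cA$. Then, $\cB=x\cA$ for some $x\in D$.
\end{proposition}
\begin{proof}
It is enough to find $x\in D\cap\cB$, since then $x\cA\subseteq\cB$ and $\cB x^*\subseteq\cA$. We may translate $\cB$ by elements of $D$. Write
\begin{equation}\label{eqn:one}
1=\textstyle\sum_jb_j\tilde b_j^*\qquad\text{with }b_j,\tilde b_j\in\cB.
\end{equation}
We use induction on $|D|$.

\smallskip
\emph{Case 1: $\cA$ is not of the form \textup{(d)}.} A tensor product with a factor of the form (d) is itself of that form. Applying Theorem~\ref{thm:LM} repeatedly, we obtain $D=D_0\times\dots\times D_s$, with $D_i\neq1$ for $i\geq1$, and
\[
\cA=(\Zz D_0)^{H_0}\otimes\textstyle\bigotimes_{i=1}^s(\Zz+\Zz\ul{D_i}).
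\]

We use the following observation. Let $f$ and $g$ be unital $*$-homomorphisms from a $*$-subring of $\Zz D$ containing $\cB$ to the integral group ring of a finite abelian group, and suppose that they agree on $\cA$. Put $c=\sum_jf(b_j)g(\tilde b_j^*)$. For $b\in\cB$, we have $\tilde b_j^*b\in\cA$, so $f(b)=\sum_jf(b_j)g(\tilde b_j^*b)=cg(b)$. Substituting this into \eqref{eqn:one} gives $cc^*=1$. The coefficient of $1$ in $cc^*$ is the sum of the squares of the coefficients of $c$, so $c$ is a group element up to sign.

Let $H=H_0\times\prod_{i\geq1}\Aut(D_i)$, which fixes $\cA$ pointwise. By \eqref{eqn:one}, some $u\in\cB$ has augmentation $1$. Define $\beta\colon\Zz D\to D$ by $\beta(\sum n_yy)=\prod y^{n_y}$. Since $\beta(yu)=y\beta(u)$ for $y\in D$, we may translate $\cB$ so that $\beta(u)=1$. For $h\in H$, the observation gives $y\in D$ and a sign such that $h(b)=\pm yb$ for all $b\in\cB$. Take $b=u$. The augmentation shows that the sign is positive, and $\beta$ shows that $y=1$. Thus, $\cB\subseteq(\Zz D)^H$.

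Fix $i\geq1$, and write $D=D_i\times D'$. Each character $\chi$ of $D_i$ gives a $*$-homomorphism $f_\chi:=\chi\otimes\mathrm{id}$ on $(\Zz D)^H$, which has values in $\Zz D'$ by $\Aut(D_i)$-invariance. The maps $f_\chi$ with $\chi\neq1$ agree on $\cA$. For adjacent nontrivial characters, these maps agree modulo a prime $q$, so the element $c$ in the observation satisfies $c\equiv1\bmod q$, and hence $c=\pm1$. Fix $\chi_0\neq1$. Using chains of adjacent characters, we find signs $\varepsilon(\chi)$ such that $f_\chi=\varepsilon(\chi)f_{\chi_0}$ on $\cB$ for all $\chi\neq1$.

By \eqref{eqn:one}, the image of $\cB$ in $\Zz D_i$ contains an element $b'=\sum n_yy$ with $\chi_0(b')=1$. Then, $\chi(b')=\varepsilon(\chi)$ for $\chi\neq1$, and Parseval's identity gives
\[
\sum_{\{y,y'\}\subseteq D_i}(n_y-n_{y'})^2=\sum_{\chi\neq1}|\chi(b')|^2=|D_i|-1.
\]
A proper level set of $y\mapsto n_y$ of size $m$ contributes at least $m(|D_i|-m)$ to the left-hand side. It follows that $b'=\pm z+t\ul{D_i}$ for some $z\in D_i$ and $t\in\Zz$. Hence, $\chi(z)\varepsilon(\chi)$ is the same sign for all $\chi\neq1$. In particular, $z^2=1$, so $H$ fixes $z$. After replacing $\cB$ by $z\cB$, all $f_\chi$ with $\chi\neq1$ agree on $\cB$. Equivalently, $\cB\subseteq(\Zz+\Zz\ul{D_i})\otimes\Zz D'$. This translation preserves $H$-invariance and the corresponding inclusions for the other indices. Doing this for every $i$, we get $\cB\subseteq\cA$, and so $1\in\cB\cB^*\subseteq\cB\cA=\cB$.

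\smallskip
\emph{Case 2: $\cA$ is of the form \textup{(d)}.} We first work in the ring $\Zz D/\ul W\Zz D$. Its elements are separated by the characters that are nontrivial on $W$. It is graded by $D/U$, and $\cA$ maps into the neutral component. Write $b[i]$ for the component of $b$ in degree $i$, and put $e_i=\sum_jb_j[i]\tilde b_j^*$. For $b\in\cB$, the identity $b=\sum_jb_j(\tilde b_j^*b)$ gives $b[i]=e_ib$. From \eqref{eqn:one} and its neutral component, we obtain
\[
\textstyle\sum_ie_i=1\qquad\text{and}\qquad\sum_ie_ie_i^*=1.
\]
Let $\chi$ be nontrivial on $W$. All conjugates of the algebraic integer $\chi(e_i)$ have absolute value at most $1$, so $|\chi(e_i)|$ is $0$ or $1$. Thus, $\chi(e_i)=1$ for one index $i$, and $\chi(e_i)=0$ for the others. Adjacent characters give the same index, so all $\chi$ do. Hence, the image of $\cB$ is homogeneous. After a translation, every $b\in\cB$ has the form
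\[
b=b^0+\ul Wb^1,
\]
where $b^0\in\Zz U$, and $b^1\in\Zz[D/W]$ is supported outside $U/W$.

Let $\pi\colon\Zz D\to\Zz[D/W]$ be the projection, $\cA'=\cA_{D/W}$, and $\cB'=\pi(\cB)\cA'$. Then, $\ul W\cB'\subseteq\cB$ and $\cB'\cB'^*=\cA'$. By induction, $\cB'=y\cA'$ with $y\in D/W$. Let $q$ be a prime dividing $|W|$. We have $\pi(b)\equiv\pi(b^0)\bmod q$ for $b\in\cB$, so
\begin{equation}\label{eqn:modq}
\textstyle\sum_j\pi(b_j^0)\pi(\tilde b_j)^*\equiv1\mod q.
\end{equation}
For some $j$, the support of $y^{-1}\pi(b_j)$ modulo $q$ is therefore a nonempty $\cA'$-set contained in $y^{-1}(U/W)$. So this coset is an $\cA'$-set, and restricting to it shows that $y^{-1}\pi(b^0)\in\cA'$ for all $b\in\cB$. By \eqref{eqn:modq}, no character of $D/W$ vanishes on all the $\pi(b_j^0)$. Hence, some integral combination of the elements $y^{-1}\pi(b_j^0)$ is invertible in $\Qz[D/W]$. By Lemma~\ref{lem:coset}, $\cA'$ contains an element of $y^{-1}(U/W)$. We may thus take $y\in U/W$, and after translating $\cB$ by an element of $U$, we have $\cB'=\cA'$.

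Put $\cB_U=\cB\cap\Zz U$. For $b\in\cB$, we now have $|W|b^1=\pi(b)-\pi(b^0)\in\cA'$. So $b^1\in\cA'$, which gives $\ul Wb^1\in\cB$ and $b^0\in\cB_U$. Restricting \eqref{eqn:one} to $U$ yields
\[
1=\textstyle\sum_jb_j^0(\tilde b_j^0)^*+(\ul Wz)\,\ul W^*,
\]
where $z\in\cA'$ is the restriction of $\sum_jb_j^1(\tilde b_j^1)^*$ to $U/W$. Both $\ul Wz$ and $\ul W$ lie in $\cB_U$. Hence, the ideal $\cB_U\cB_U^*$ of $\cA_U$ contains $1$. By induction, $\cB_U$ contains an element of $U$.
\end{proof}

\begin{corollary}\label{cor:perm}
Let a finite group $G$ act on sets $X$ and $Y$, and suppose that some cyclic subgroup of $G$ is transitive on both. If $\Zz[X]\cong\Zz[Y]$ as $G$-modules, then $X\cong Y$ as $G$-sets.
\end{corollary}
\begin{proof}
We have $|X|=|Y|$, so the quotient $D$ of the cyclic subgroup of this order acts freely and transitively on both sets. Choose base points to identify $X$ and $Y$ with $D$. Then, $D$-linear maps are multiplications by elements of $\Zz D$, and transposition is the involution $*$. The ring $\cA=\End_G(\Zz[X])$ is spanned by the indicator matrices of the $G$-orbits on $X\times X$, so it is a Schur ring. Let $\cB=\Hom_G(\Zz[X],\Zz[Y])$, so that $\cB^*=\Hom_G(\Zz[Y],\Zz[X])$. The hypothesis gives $\cB\cB^*=\cA$. By Proposition~\ref{prop:schur}, $\cB$ contains an element of $D$, which is a $G$-equivariant bijection $X\to Y$.
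\end{proof}

The analogue over $\Qz$ is false, as the points and lines of the Fano plane show. See \cite{KK} for rational results under other assumptions on cycle types.

\section{Reconstruction from primitive quotients}\label{sec:quot}

In \S~\ref{sec:local} and \S~\ref{sec:global}, we fix a Morita equivalence between $\fA_{K,S}$ and $\fA_{L,T}$.

\subsection{From a Morita equivalence to local data}\label{sec:local}

\begin{proposition}\label{prop:local}
There are a bijection $\theta\colon S\to T$ and an isomorphism $\gamma\colon\Gamma_K\to\Gamma_L$ with the following properties for all $\p\in S$. The primes $\p$ and $\q:=\theta(\p)$ lie over the same rational prime $p$; we have $\gamma(\Gamma_K^\p)=\Gamma_L^\q$; and there is a $\Qz_p$-linear isomorphism $A_\p\colon K_\p\to L_\q$ such that
\[
\log\gamma(x)=A_\p(\log x)\quad\text{for all }x\in\Gamma_K^\p.
\]
\end{proposition}
\begin{proof}
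By \S~\ref{sec:prim}, $C^*(K^*)$ is the quotient of $\fA_{K,S}$ by the intersection of its maximal primitive ideals. The algebras $\fA_{K,\p}$, for $\p\in S$, are the quotients by the ideals that are maximal among the remaining primitive ideals. The Rieffel correspondence therefore gives a bijection $\theta\colon S\to T$, and Morita equivalences between the extensions \eqref{eqn:ext} for $\p$ and $\theta(\p)$. All of these induce the same Morita equivalence between $C^*(K^*)$ and $C^*(L^*)$. Passing to linking algebras, we get isomorphisms
\[
\alpha\colon\K_*(C^*(K^*))\to\K_*(C^*(L^*))\qquad\text{and}\qquad\alpha^\p\colon M_K^\p\to M_L^{\theta(\p)}
\]
that commute with the boundary maps.

An imprimitivity bimodule between unital commutative C*-algebras is given by a homeomorphism of the spectra and a line bundle \cite{Rae}. Our homeomorphism takes the identity component $\widehat{\Gamma_K}$ of $\widehat{K^*}$ to a translate of $\widehat{\Gamma_L}$. The group of homotopy classes of maps from $\widehat{\Gamma_K}$ to the circle is $\Gamma_K$, so we get an isomorphism $\gamma\colon\Gamma_K\to\Gamma_L$, as in \cite[Lemma~5.7]{BT}. The induced ring isomorphism on $\K$-theory is $\gamma_*:=\lw\gamma$. Thus, on the summand $\lw\Gamma_K$ belonging to the identity component,
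\[
\rho_{L^*}(\alpha(x))=e\wedge\gamma_*(x),
\]
where $e\in\lw\Gamma_L$ is the class of a line bundle. The element $e$ is even and has degree zero part $1$, so it is invertible.

Fix $\p\in S$, and put $\q=\theta(\p)$. By Proposition~\ref{prop:K}, $\alpha^\p(\iota_{v_\p}x)=\iota_{v_\q}(e\wedge\gamma_*x)$ for $x\in\lw\Gamma_K$. Taking $x=1$ gives $\iota_{v_\q}e=0$, that is, $e\in\lw\Gamma_L^\q$. Hence,
\[
\alpha^\p(\iota_{v_\p}x)=e\wedge\iota_{v_\q}\gamma_*x.
\]
Taking $x\in\Gamma_K$ shows that the surjections $v_\p$ and $v_\q\circ\gamma$ onto $\Zz$ have the same kernel. So $v_\q\circ\gamma=\varepsilon v_\p$ with $\varepsilon=\pm1$, and $\gamma(\Gamma_K^\p)=\Gamma_L^\q$. It follows that $\alpha^\p(y)=\varepsilon\,e\wedge\gamma_*y$ for $y$ in the image $\lw\Gamma_K^\p$ of $\iota_{v_\p}$. This image spans $\lw V_K^\p$, so the formula holds on all of $M_K^\p$.

For homogeneous $y$, the term of lowest degree in $\alpha^\p(y)$ is $\varepsilon\gamma_*y$. Since $M_L^\q$ is graded, $\gamma_*(M_K^\p)\subseteq M_L^\q$. The same argument applies to the inverse map $y\mapsto\varepsilon\gamma_*^{-1}(e^{-1}\wedge y)$, so $\gamma_*(M_K^\p)=M_L^\q$. By \eqref{eqn:index}, the residue characteristic of $\p$ is the only prime by which $M_K^{\p,0}$ is divisible. So $\p$ and $\q$ lie over the same $p$.

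Let $\ell_1,\dots,\ell_d$ and $\ell_1',\dots,\ell_{d'}'$ be the coordinates of the logarithms at $\p$ and $\q$. The nonzero form $(\ell_1'\circ\gamma)\wedge\dots\wedge(\ell'_{d'}\circ\gamma)$ is bounded by Lemma~\ref{lem:forms}(1). By Lemma~\ref{lem:forms}(2), each $\ell_i$ is a $\Qz_p$-linear combination of the $\ell_j'\circ\gamma$. By symmetry, these two independent families have the same span. The change of basis between them is $A_\p$.
\end{proof}

\subsection{From local data to integral equivalence}\label{sec:global}
Let $N/\Qz$ be a finite Galois extension into which $K$ and $L$ embed. Put $G=\Gal(N/\Qz)$, $X=\Hom(K,N)$, and $Y=\Hom(L,N)$. For $\p\in S$ over $p$ and a prime $\fP$ of $N$ over $p$, let
\[
X_{\p,\fP}:=\{\sigma\in X:\sigma^{-1}(\fP)=\p\}\quad\text{and}\quad Y_{\p,\fP}:=\{\tau\in Y:\tau^{-1}(\fP)=\theta(\p)\}.
\]
After fixing $N_\fP\subseteq\ol\Qz_p$, these are the sets of $\Qz_p$-embeddings of $K_\p$ and $L_{\theta(\p)}$ into $\ol\Qz_p$. They have the same size, because $A_\p$ is an isomorphism.

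\begin{lemma}\label{lem:matrix}
There is a $G$-invariant function $a\colon Y\times X\to\Zz$ that is invertible as an integer matrix and has the following property: if $a(\tau,\sigma)\neq0$ and $\tau\in Y_{\p,\fP}$, then $\sigma\in X_{\p,\fP}$.
\end{lemma}
\begin{proof}
Given $\tau\in Y$ and $\p\in S$, choose $\fP$ with $\tau\in Y_{\p,\fP}$. The elements of $X_{\p,\fP}$ form a basis for the $\Qz_p$-linear maps $K_\p\to\ol\Qz_p$. So we can write $\tau\circ A_\p=\sum_\sigma a(\tau,\sigma)\sigma$, where $a(\tau,\sigma)=0$ for $\sigma\notin X_{\p,\fP}$. Then, $\log\tau(\gamma x)=\sum_\sigma a(\tau,\sigma)\log\sigma(x)$ for $x\in\Gamma_K^\p$. The coefficients are rational by Proposition~\ref{prop:rational}, and therefore
\begin{equation}\label{eqn:a}
\tau(\gamma x)=\sum_{\sigma\in X}a(\tau,\sigma)\sigma(x)\quad\text{in }V_N,\text{ for all }x\in\Gamma_K^\p.
\end{equation}
Let $\p'\in S$, and take $x=x_1\in\Gamma_K^{\{\p,\p'\}}$ from Lemma~\ref{lem:generic}. We get $a(\tau,\sigma)=w_{\sigma,1}(\tau(\gamma x_1))$. Hence, the coefficients in \eqref{eqn:a} are integers, are uniquely determined, and do not depend on $\p$ or $\fP$. This gives the asserted support property. Applying $g\in G$ to \eqref{eqn:a}, uniqueness gives $a(g\tau,g\sigma)=a(\tau,\sigma)$. The same construction for $\gamma^{-1}$ gives an integer matrix, which is inverse to $a$, again by uniqueness.
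\end{proof}

\begin{proposition}\label{prop:k}
Condition \textup{(iv)} of Theorem~\ref{thm:C} holds.
\end{proposition}
\begin{proof}
Consider the bipartite graph on $X\sqcup Y$ in which $\tau$ and $\sigma$ are joined when $a(\tau,\sigma)\neq0$. The group $G$ acts on this graph, transitively on $X$ and on $Y$, and $|X|=|Y|$. So all vertices have the same positive degree. By Lemma~\ref{lem:matrix}, every edge meeting $Y_{\p,\fP}$ meets $X_{\p,\fP}$. These two sets have the same size, so counting edges shows that $X_{\p,\fP}\sqcup Y_{\p,\fP}$ is a union of connected components.

Fix a component $X_0\sqcup Y_0$ with stabiliser $G_0$, and put $k=N^{G_0}$. Use some $\sigma_0\in X_0$ and $\tau_0\in Y_0$ to regard $K$ and $L$ as subfields of $N$. The group $G_0$ contains the stabilisers of $\sigma_0$ and $\tau_0$, and it is transitive on $X_0$ and $Y_0$. Hence, $k\subseteq K\cap L$, $X_0=\Hom_k(K,N)$, and $Y_0=\Hom_k(L,N)$. The matrix $a$ is block diagonal with respect to the components, so it restricts to a $G_0$-isomorphism $\Zz[X_0]\cong\Zz[Y_0]$. Thus, $K$ and $L$ are integrally equivalent over $k$.

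Let $\p\in S$, and let $\fP$ be a prime of $N$ above $\p$. Then, $\sigma_0\in X_{\p,\fP}$, so $X_0\subseteq X_{\p,\fP}$ and $Y_0\subseteq Y_{\p,\fP}$. This means that $g^{-1}\fP$ lies above both $\p$ and $\theta(\p)$ for every $g\in G_0$. Since $G_0$ is transitive on the primes of $N$ above $\fP\cap k$, the primes $\p$ and $\theta(\p)$ are the only primes of $K$ and $L$ above $\fP\cap k$. We take $R=\{\p\cap k:\p\in S\}$.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iii)$\Rightarrow$(iv) is Proposition~\ref{prop:k}.

Assume (iv). We use an observation of Prasad \cite{Pra}. The two permutation modules are the character groups of the $k$-tori $\mathrm{Res}_{K/k}\mathbb G_m$ and $\mathrm{Res}_{L/k}\mathbb G_m$, so there is an isomorphism $\Phi$ between these tori. The invariant characters of each torus are generated by the norm. After composing $\Phi$ with inversion if necessary, we have $N_{L/k}\circ\Phi=N_{K/k}$. Let $\p$ and $\q$ be the primes above $\fr\in R$, so that $K\otimes_kk_\fr=K_\p$ and $L\otimes_kk_\fr=L_\q$. On points, $\Phi$ gives an isomorphism $K^*\to L^*$ and a topological isomorphism $K_\p^*\to L_\q^*$ extending it. Compatibility with norms shows that $v_\q\circ\Phi$ is a positive multiple of $v_\p$, and hence equals $v_\p$. Setting $\Phi(0)=0$, we get a homeomorphism $K_\p\to L_\q$ that carries $\cO_\p$ onto $\cO_\q$. The product of these homeomorphisms over $R$ is a conjugacy, which proves (i).

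For the last assertion, assume (iv). It suffices to show that $K\cong L$ over $k$, since any $k$-isomorphism carries $S$ onto $T$. The two isomorphic Galois modules have the same kernel, so $K/k$ and $L/k$ have the same Galois closure $N'$ and the same degree. If $K/\Qz$ is Galois, then $N'=K$, and so $L\cong K$ over $k$. Suppose instead that some $\p\in S$ is unramified over $\Qz$. As $\p$ is the only prime of $K$ above $\fr=\p\cap k$, the prime $\fr$ is unramified in $K$, and hence in $N'$. A decomposition group at $\fr$ in $\Gal(N'/k)$ is therefore cyclic. It is transitive on $\Hom_k(K,N')$ and on $\Hom_k(L,N')$, because each of $K$ and $L$ has only one prime above $\fr$. By Corollary~\ref{cor:perm}, these two $\Gal(N'/k)$-sets are isomorphic. Thus, $K\cong L$ over $k$.
\end{proof}

\section{Applications: Totally positive elements and the full adele ring}\label{sec:app}

Let $K_+^*\subseteq K^*$ be the group of totally positive elements.

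\begin{corollary}\label{cor:pos}
The C*-algebras $C_0(\Az_{K,f})\rtimes K_+^*$ and $C_0(\Az_{L,f})\rtimes L_+^*$ are Morita equivalent if and only if $K\cong L$. In particular, the action $K_+^*\acts\Az_{K,f}$ determines $K$.
\end{corollary}
\begin{proof}
The group $K_+^*$ is dense in $\Az_{K,f}$. Indeed, for $x\in K$, the elements $x+n!$ converge to $x$ and are totally positive for large $n$. The results of \S~\ref{sec:prim} and \S~\ref{sec:K} use only that the acting subgroup of $K^*$ is dense, so they hold for $K_+^*$ (for \S~\ref{sec:prim}, see also \cite[\S~9.5]{BT}). Since $K_+^*$ has finite index in $K^*$, the spaces $V_K^F$ are unchanged. The proofs of Theorem~\ref{thm:B} and of the implication (iii)$\Rightarrow$(i) in Theorem~\ref{thm:A} therefore apply as written.
\end{proof}

\begin{corollary}\label{cor:full}
The C*-algebras $C_0(\Az_K)\rtimes K^*$ and $C_0(\Az_L)\rtimes L^*$ are Morita equivalent if and only if $K\cong L$.
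\end{corollary}
\begin{proof}
By \cite[\S\S~3--4]{BT2}, the subquotients $C_0(K_v^*)\rtimes K^*$, where $v$ is a place of $K$, are singled out by the topology of the primitive ideal space. Let $\p\mid p$ be a prime of degree one. A Morita equivalence then makes $\fA_K^\p$ Morita equivalent to $C_0(L_v^*)\rtimes L^*$ for some place $v$ of $L$. By Theorem~\ref{thm:B}, it is enough to show that $v$ is finite.

Suppose that $v$ is infinite. By \cite[Proposition~3.7]{BT}, $C_0(L_v^*)\rtimes L^*$ has the same $\K$-groups as
\[
C_0(L_v^*/\mu_L)\rtimes\Gamma_L\cong C(\widehat{\Gamma_L})\rtimes\widehat{L_v^*/\mu_L}.
\]
The group acting on the right is $\Rz$ or $\Rz\times\Zz$, and it acts by translations. Every translation of $\widehat{\Gamma_L}$ is homotopic to the identity through translations. By the Connes--Thom isomorphism and the Pimsner--Voiculescu sequence, the $\K$-groups are free abelian. However, $\K_0(\fA_K^\p)$ contains $\Zz[1/p]$ by Proposition~\ref{prop:K}, which is a contradiction.
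\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Failure of rigidity at ramified primes}
Scott \cite{Sco} found non-conjugate subgroups $H_1,H_2\cong A_5$ of $G=\mathrm{PSL}_2(\mathbb F_{29})$ such that $\Zz[G/H_1]\cong\Zz[G/H_2]$ as $G$-modules; see also \cite[Theorem~0.1]{Pra}. We combine this example with a suitable decomposition group.

\begin{proposition}\label{prop:example}
There are non-isomorphic number fields $K$ and $L$, and primes $\p\in\cP_K$ and $\q\in\cP_L$, such that $\fA_{K,\p}\cong\fA_{L,\q}$ and $\fA_K^\p\cong\fA_L^\q$.
\end{proposition}
\begin{proof}
A Borel subgroup of $G$ contains a nonabelian subgroup $D$ of order $203=7\cdot29$. This order equals $[G:H_i]$ and is prime to $|H_i|=60$, so $D$ acts freely and transitively on both $G/H_i$. Embed $G$ in $S_{203}$ through its action on $G/H_1$. The group $H_1$ has a fixed point and $H_2$ has none, so they are not conjugate in $S_{203}$.

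The order of $7$ modulo $29$ is $7$. Hence, $\Omega:=\Qz_7(\zeta_{29},7^{1/29})$ is a nonabelian Galois extension of $\Qz_7$ of degree $203$. There is only one nonabelian group of this order, so $\Gal(\Omega/\Qz_7)\cong D$. By Krasner's lemma and weak approximation, there is $f\in\Qz[t]$ of degree $203$ with $\Qz_7[t]/(f)\cong\Omega$. By prescribing its factorisation modulo three other primes in the usual way, we can also arrange that its splitting field $N$ has Galois group $S_{203}$. A decomposition group above $7$ is isomorphic to $D$ and acts freely and transitively on the roots. After renumbering the roots, it equals $D$.

Let $k=N^G$, $K=N^{H_1}$, and $L=N^{H_2}$. Then, $K\not\cong L$, while $K$ and $L$ are integrally equivalent over $k$. Since $D$ is transitive on both $G/H_i$, the corresponding prime of $k$ has a unique prime $\p$ above it in $K$ and a unique prime $\q$ above it in $L$. By Theorem~\ref{thm:C}, the actions $K^*\acts K_\p$ and $L^*\acts L_\q$ are conjugate. A conjugacy preserves the unique fixed point $0$, so both isomorphisms follow.
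\end{proof}

\subsection{Composition factors at primes of higher degree}
Proposition~\ref{prop:example} shows that Theorem~\ref{thm:B} needs some hypothesis on $F$. We do not know whether the simple algebra $\fA_K^\p$ determines $K$ when $\p$ is unramified of degree $d\geq2$. Theorem~\ref{thm:C} covers only its extension $\fA_{K,\p}$. For such primes, the argument of \S~\ref{sec:single} leads to relations among $d\times d$ determinants of logarithms, and Proposition~\ref{prop:rational} does not apply to these.

\end{document}
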